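# Minimum Manhattan networks in dimension $d$ are hard to approximate within $(\log n)^{\Omega(d)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum Manhattan network problem asks for a shortest axis-parallel network containing an $L_1$-shortest path between every two of $n$ given points in $\mathbb R^d$. Das, Gansner, Kaufmann, Kobourov, Spoerhase and Wolff asked whether it has an $O(1)$- or $O(\log n)$-approximation in higher dimensions. We show that every constant factor is NP-hard in dimension 6. We also show that, unless NP has quasi-polynomial-time algorithms, the best achievable ratio in fixed dimension $d\ge 6$ is $(\log n)^{\Theta(d)}$. The best previous hardness factor was $1.00002$.

## 1. Introduction

A *network* is a finite union of axis-parallel segments in $\mathbb R^d$. A path or a sequence of points is *monotone* if each coordinate is weakly monotone along it. In the minimum Manhattan network problem (MMN) we are given $n$ terminals. We seek a network of minimum length OPT that contains a monotone path between every two terminals.

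**Previous results.** The problem was introduced by Gudmundsson, Levcopoulos and Narasimhan [9]. In the plane it is NP-hard [3] and has a 2-approximation [2]. For $d\ge3$, Muñoz, Seibert and Unger [11] proved that a factor of $1.00002$ is NP-hard. Das et al. [5] gave an $O(n^\varepsilon)$-approximation in every fixed dimension and asked whether $O(1)$ or $O(\log n)$ is achievable. Das, Fleszar, Kobourov, Spoerhase, Veeramoni and Wolff [4] improved the ratio to $O(\log^{d+1}n)$, even for the generalized problem in which only specified pairs must be connected. To our knowledge these remain the best bounds, and no super-constant hardness was known for either problem in any fixed dimension.

**Theorem 1.** *Fix $d\ge6$ and let $k=\lfloor (d+2)/8\rfloor$.*

*(a) It is NP-hard to approximate MMN in $\mathbb R^d$ within any constant factor.*

*(b) For every $\varepsilon>0$, no quasi-polynomial-time algorithm approximates MMN in $\mathbb R^d$ within $(\log n)^{k/4-\varepsilon}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.*

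Under the assumption in (b), there is no $O(\log n)$-approximation for $d\ge38$, and the linear growth of the exponent in [4] is necessary. The bounds also hold for the generalized problem, of which MMN is a special case. We do not settle dimensions 3, 4 and 5.

Petrank [12] proved that, for some $\eta_0>0$, it is NP-hard to distinguish 3-colourable graphs from graphs in which every 3-colouring leaves at least an $\eta_0$ fraction of the edges monochromatic. Call graphs of the second kind *far*. We prove the following reduction.

**Theorem 2.** *Fix $k\ge1$. There is $c_k>0$ such that, given a graph $G$ with $N\ge2$ edges and an integer $L\ge2$, one can construct in deterministic time $N^{O(L^4\log L)}$ an MMN instance in $\mathbb R^{8k-2}$ and a number $\Lambda$ with these properties:*

- *if $G$ is 3-colourable, then $\mathrm{OPT}\le\Lambda$;*
- *if $G$ is far, then $\mathrm{OPT}\ge c_kL^k\Lambda$.*

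*Proof of Theorem 1.* Appending zero coordinates does not change OPT. For (a), take $L$ to be a large constant. For (b), take $L=\lceil\log N\rceil^A$ for a large constant $A$. The reduction is then quasi-polynomial and $\log n=O(L^{4+1/A}\log L)$. Hence $c_kL^k>(\log n)^{k/4-\varepsilon}$ for large $N$. ∎

**Outline.** Two coordinates of our instance have unit scale. The others are tiny, and we call them the *label* of a point. A network essentially pays for the number of distinct labels with which it leaves each location in the plane.

Sections 3 and 4 build a gadget that is hard if labels must come from prescribed lists. A network, however, may use arbitrary Steiner points. Section 5 therefore nests $L$ copies of the gadget. A label that respects the lists works at all $L$ levels, whereas a label that leaves the lists at one level is useless at all later levels. Cheating at every level thus costs a factor $L$. The same construction connects cheaply all the terminal pairs that play no role in the reduction. Sections 6 and 7 take a product of $2k-1$ such constructions to obtain the gap $L^k$.

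We borrow several standard ideas: digit-reversal point sets [10], multi-prover versions of parallel repetition [6], the number-on-the-forehead pattern [1], and the use of symmetry to spread honest answers uniformly [7, 8].

## 2. Preliminaries

For points, $u\le v$ and $u<v$ mean that the inequality holds in every coordinate. Residues modulo $m$ are identified with $0,\dots,m-1$ when used as digits. Implicit constants may depend on $k$.

**Words.** A *word* is a finite sequence of integer vectors $w_1,w_2,\dots$, called digits. With $B$ bounding all entries in use, the word denotes the point $\sum_j w_j(2B+1)^{-j}$. Words are padded with zeros when needed.

Every real number in $[-\frac12,\frac12)$ has a unique expansion of this form that does not end in $B,B,\dots$, and the order of reals is the lexicographic order of expansions. So we may speak of the digits of an arbitrary point. If two points begin with the same word, so does every point of their bounding box.

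**A two-prover game.** Assume $G$ has no isolated vertices. A *flag* is a pair $(\mathbf e,\mathbf v)$, where $\mathbf e$ is an $\ell$-tuple of edges and $\mathbf v$ lists one endpoint of each. An answer to $\mathbf e$ properly 3-colours each of its edges separately. An answer to $\mathbf v$ gives a colour to each of its entries.

If $G$ is far and $\ell=1$, any strategies for answering $\mathbf e$ and $\mathbf v$ disagree on at least an $\eta_0/2$ fraction of the flags. Raz's parallel repetition theorem [13] then bounds the agreement probability for general $\ell$ by $\delta=2^{-c\ell}$, where $c>0$ is absolute. Consequently, if $G$ is far and nonnegative weights $p_{\mathbf e}(\cdot)$, $p_{\mathbf v}(\cdot)$ on answers sum to at most $W$ for each question, then
$$\mathbb E_{(\mathbf e,\mathbf v)}\sum_\gamma p_{\mathbf e}(\gamma)\,p_{\mathbf v}(\gamma|_{\mathbf v})\le W^2\delta. \tag{1}$$
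Put $D=2k-1$ and choose $\ell=O(\log L)$ so that
$$3^{D+1}L^{k+2D}\delta^{1/3}\le\tfrac12. \tag{2}$$

**An $L$-prover game.** Let $\varphi=((\mathbf e_s,\mathbf v_s))_{s\in[L]}$ be a tuple of flags. A *full answer* $\gamma$ consists of an answer to each $\mathbf e_s$. Prover $t\in[L]$ receives the question
$$q_t(\varphi)=(\mathbf e_1,\dots,\mathbf e_{t-1},\mathbf v_t,\mathbf e_{t+1},\dots,\mathbf e_L).$$
Let $\alpha_t(\gamma)$ be the answer to this question induced by $\gamma$. For $t\ne t'$, the answers $\alpha_t(\gamma)$ and $\alpha_{t'}(\gamma)$ together determine $\gamma$.

The group $\Gamma=S_3^{\ell L}$ permutes the colours separately in each of the $\ell L$ places. It acts transitively on the full answers to $\varphi$ and on the answers to any question. The action commutes with each $\alpha_t$.

Let $P=(48N)^{\ell L}$. Fix injective codes $\langle q\rangle\in\mathbb Z_P$ for the questions of each prover, and $\langle\alpha\rangle\in\mathbb Z_P$ for the answers to each question.

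## 3. A gadget in $\mathbb R^3$

### Strings and cells

A *string* is a triple $(b,x,y)\in\mathbb Z_4^L\times\mathbb Z_P^L\times\mathbb Z_P^L$ with $y_1=0$. Its *type* is $\sum_sb_s\in\mathbb Z_4$. Its *checks* are
$$\kappa_t=\sum_{s\le t}x_s+\sum_{s>t}y_s\qquad(t\in[L]).$$

A *$t$-cell* is a partial string $z=((b_s)_{s\ne t},x_{<t},y_{>t})$ with $\sum_{s\ne t}b_s=0$. A string *lies in* $z$ if it extends $z$. Write $\Sigma z=\sum_{s<t}x_s+\sum_{s>t}y_s$. For each $t$, the number of $t$-cells is
$$F_0=4^{L-2}P^{L-1}.$$

Since $x_s-y_s=\kappa_s-\kappa_{s-1}$ for $s\ge2$, there are $4F_0$ strings with a given type $\beta$ and given checks. Exactly one of them lies in each $t$-cell $z$, and it has $b_t=\beta$ and $x_t=\kappa_t-\Sigma z$.

### Gadget points

We specify a point of $\mathbb R^2\times\mathbb R$ by a *first* and a *second* word. Put $\bar0=(0,0)$, $\bar4=(4,4)$, and $\bar\beta=(\beta,4-\beta)$ for $\beta=1,2,3$. A string is identified with the point
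$$\big(\ \bar b_1,(x_1,-x_1),\dots,\bar b_L,(x_L,-x_L)\ ;\ \ b_L,y_L,\dots,b_1,y_1\ \big).$$
A $t$-cell $z$ fixes a prefix $z^{(1)}$ of the first word, of length $2(t-1)$, and a prefix $z^{(2)}$ of the second word, of length $2(L-t)$. Define the following points.

- A *source* is a string of type 0 with all checks 0. Let $u(z)$ be the source in $z$.
- The *sink* of $z$ is $v(z)=(z^{(1)},\bar4\,;\ z^{(2)},4)$.
- For $\beta\in\{1,2,3\}$ and an interval $J=[i,j]\subseteq\{0,\dots,P-1\}$, the *cap* of type $\beta$ is
$$\mathrm{cap}(z,\beta,J)=\big(z^{(1)},\bar\beta,(j,-i),(P,P)\,;\ z^{(2)},\beta,P\big).$$
- Let $u$ be a source and $1\le s<L$, or let $u$ be the sink of a $t$-cell and $1\le s<t$. Cut its first word after $2s-1$ digits and its second word after $2(L-s)-1$ digits. The *hub* $h^-(u,s)$ is obtained by appending the digit $P$ in every coordinate. The hub $h^+(u,s)$ is obtained by appending $P+1$ instead.

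For given $s$ there are at most $4(4P)^{s-1}$ cut first words and at most $6(4P)^{L-s-1}$ cut second words. So there are at most $48L(4P)^{L-2}\le F_0$ hubs.

Let $\mathrm{Box}(z)=\{a:u(z)\le a\le v(z)\}$. All its points begin with $z^{(1)}$ and $z^{(2)}$. Lexicographic comparison gives three facts.

**(G1)** For fixed $t$, the boxes of distinct $t$-cells are disjoint. A string in $\mathrm{Box}(z)$ lies in $z$. Every cap $c$ of $z$ satisfies $u(z)<c<v(z)$.

**(G2)** Let $a$ be a string of nonzero type in a $t$-cell $z$. Then $u(z)<a$. Moreover, $a\le\mathrm{cap}(z,\beta,J)$ if and only if $a$ has type $\beta$ and $x_t(a)\in J$. In that case the inequality is strict.

**(G3)** No hub lies in any $\mathrm{Box}(z)$. Indeed, if $z$ is a $t$-cell, the appended digits of $h^\pm(u,s)$ avoid both prefixes only if $s\ge t$ and $s<t$.

### Sites and options

A *left site* is a pair $\nu=(\varphi,r)$ with $r\in\mathbb Z_P^L$. Its *terminals* are all the sources. For each full answer $\gamma$ to $\varphi$ it has an *option*. This is the set consisting of its terminals, all hubs, and

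1. all strings of type 1 with $\kappa_t=\langle\alpha_t(\gamma)\rangle+r_t$ for every $t$;
2. all strings of type 2 with $\kappa_t=\langle q_t(\varphi)\rangle$ for every $t$;
3. all strings of type 3 with $\kappa_t=r_t$ for every $t$.

The strings in item 1, over all $\gamma$, are the *answer strings* of $\nu$.

A *right site* is a triple $(t,q,r')$, where $q$ is a question of prover $t$ and $r'\in\mathbb Z_P$. Its terminals are the sinks of all $t$-cells. For each answer $\alpha$ to $q$ it has an option. This consists of its terminals, all hubs, and, for every $t$-cell $z$,

1. the point $\mathrm{cap}(z,1,\{\langle\alpha\rangle+r'-\Sigma z\})$;
2. at most two caps of $z$ of type 2 whose intervals cover exactly $\mathbb Z_P\setminus\{\langle q\rangle-\Sigma z\}$;
3. at most two caps of $z$ of type 3 whose intervals cover exactly $\mathbb Z_P\setminus\{r'-\Sigma z\}$.

For a left site $\nu=(\varphi,r)$, let $\nu[t]$ be the right site $(t,q_t(\varphi),r_t)$. Types 2 and 3 serve to connect $\nu$ to the right sites that are not of this form.

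Every option has at most $F=17F_0$ points. Fix a reference answer at each site $\nu$. For $g\in\Gamma$, let $O_\nu(g)$ be the option for the image of the reference answer under $g$. List its points, with repetitions if necessary, as $\lambda_\nu(g,f)$ for $f\in[F]$.

**Lemma 3.** *If $G$ is 3-colourable, there are permutations $\theta_\nu$ of $\Gamma$, one for each site, with the following property. Let $g\in\Gamma$, and let $u<v$ be terminals of sites $\nu,\nu'$, possibly equal. Then there are $a\in O_\nu(\theta_\nu g)$ and $c\in O_{\nu'}(\theta_{\nu'}g)$, neither a source nor a sink, with $u<a<c<v$.*

*Proof.* A proper colouring gives an honest answer at each site. Choose $g_\nu$ mapping the reference answer to the honest one, and put $\theta_\nu g=gg_\nu$.

Consider the first place where the first words of $u$ and $v$ differ. Distinct digits $(x,-x)$ are incomparable, so this is an odd place $2s-1$. The two digits there differ in both coordinates, and that of $u$ is smaller. Thus if $u$ is the sink of a $t$-cell then $s<t$, and if $v$ is the sink of a $t$-cell then $s\le t$.

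If $s<L$ and the second words differ within their first $2(L-s)-1$ digits, take $a=h^-(u,s)$ and $c=h^+(u,s)$.

Assume otherwise. Then neither point is the sink of a $t$-cell with $t>s$. If it were, the final digit 4 of its second word would be shared by the other point, and the second words would be equal. So $u$ is a source, $v$ is a source or the sink of an $s$-cell, and their $b$-entries agree outside position $s$.

Two sources cannot differ in just one $b$-entry, so $v=v(z')$ for an $s$-cell $z'$. Also $u=u(z)$ for an $s$-cell $z$ that differs from $z'$ at most in $y_{s+1}$. From $u<v$ we get $v(z)\le v$.

Write $\nu=(\varphi,r)$ and $\nu'=(s,q,r')$. By (G1) and (G2), it suffices to find in the two options a string in $z$ and a cap of $z$ above it. If $q\ne q_s(\varphi)$, type 2 provides them. If $r'\ne r_s$, type 3 does. Otherwise $\nu'=\nu[s]$, and type 1 does, because the honest answers remain consistent after applying $g$. ∎

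**Removing ties.** Fix a linear extension of $\le$ on the set of all strings, sinks, caps and hubs. In each coordinate, sort these points by value, break ties in the reverse order of the linear extension, and replace values by ranks.

This leaves the relation $<$ unchanged, and weakly comparable points with a tie become incomparable. Disjoint boxes stay disjoint, since disjointness is witnessed by a strict inequality between corners in one coordinate. Hence (G1)–(G3) and Lemma 3 remain true. From now on, *gadget points are integer vectors, and distinct ones differ in every coordinate.*

**Weights.** Let $\mu$ be the following distribution on sites. Choose a uniform left site $\nu$ and a uniform $t\in[L]$, and output $\nu$ or $\nu[t]$ with probability $\frac12$ each. Thus $\mu$ is uniform on a list, with repetitions, of $V=2L\cdot\#\{\text{left sites}\}$ entries. We have $V\ge P^L$ and $\log V=O(L^2\ell\log N)$.

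## 4. Soundness of the gadget

We need soundness for several copies of the gadget at once. Let $I$ be a finite index set. In this section sites, cells, strings, questions and answers are $I$-tuples, and operations act componentwise.

A *$K$-marking* assigns a set $\mathcal M(\nu',z)\subseteq\mathbb Z_P^I$ of size at most $K$ to each tuple $\nu'=(t,q,r')$ of right sites and each tuple $z$ of $t$-cells.

Let $a$ be a tuple of answer strings of a tuple $\nu$ of left sites. Call $t\in[L]^I$ *good* for $(\nu,a)$ if $a$ lies in a tuple $z$ of $t$-cells and $x_t(a)\in\mathcal M(\nu[t],z)$. Call $t$ *enclosed* if there are good $t',t''$ with
$$\operatorname{sign}(t-t')=\operatorname{sign}(t''-t)\ne0,$$
where signs are vectors in $\{-1,0,1\}^I$.

**Lemma 4.** *Let $|I|\le D$ and $K\ge1$, and fix a $K$-marking.*

*(a) For every $(\nu,a)$, at most $\varrho$ tuples are good but not enclosed, where $\varrho\ge1$ depends only on $D$.*

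*(b) Suppose $G$ is far. Fix $t$, and choose left sites $\nu$ and $t$-cells $z$ uniformly and independently. The probability that $t$ is enclosed for some tuple of answer strings of $\nu$ in $z$ is at most $3KL^{2D}\delta^{1/3}$.*

*Proof.* (a) Order the good, non-enclosed tuples lexicographically and colour each pair by the sign vector of its difference. A monochromatic triangle would have an enclosed middle element. Ramsey's theorem for $3^D$ colours gives the bound.

(b) Fix $t',t''$ satisfying the sign condition. There are at most $L^{2D}$ choices. We show that, with probability at least $1-3K\delta^{1/3}$, no tuple of answer strings in $z$ has both $t'$ and $t''$ good.

In components where $t'_i=t_i=t''_i$, fix $\nu_i$ and $z_i$, and project the marked sets onto the other components. This gives a $K$-marking on the other components, and goodness of $t'$ and $t''$ is preserved. So we may assume that $t_i$ lies strictly between $t'_i$ and $t''_i$ for all $i\in I$, with $I\neq\emptyset$.

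Write $\nu=(\varphi,r)$. Each full answer $\gamma$ gives exactly one tuple $a^\gamma$ of answer strings in $z$. Let $\Xi$ be the set of all tuples of strings of type 1 with $b_t=1$. For fixed $\varphi$ and $\gamma$, the map $(r,z)\mapsto a^\gamma$ is a bijection onto $\Xi$, because the checks of $a^\gamma$ determine $r$. Hence $a^\gamma$ is uniform on $\Xi$.

For a question $q$ of provers $t'$ and an answer $\alpha$ to it, define $\chi'_{q,\alpha}:\Xi\to\{0,1\}$ as follows. Its value at $a$ is 1 exactly when $a$ lies in a tuple $z'$ of $t'$-cells and
$$x_{t'}(a)\in\mathcal M\big((t',q,\kappa_{t'}(a)-\langle\alpha\rangle),z'\big).$$
Then $t'$ is good for $(\nu,a^\gamma)$ exactly when $\chi'_{q_{t'}(\varphi),\alpha_{t'}(\gamma)}(a^\gamma)=1$. Define $\chi''$ in the same way for $t''$. For every $q$,
$$\mathbb E_{a\in\Xi}\sum_\alpha\chi'_{q,\alpha}(a)\le K. \tag{3}$$
To see this, condition on $z'$. In the term for $\alpha$, replace the uniform variable $x_{t'}$ by the uniform variable $r'=x_{t'}+\Sigma z'-\langle\alpha\rangle$. The conditional expectation becomes
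$$\mathbb E_{r'}\,\#\{\alpha:\langle\alpha\rangle+r'-\Sigma z'\in\mathcal M((t',q,r'),z')\}\le K.$$
The same bound holds for $\chi''$.

The function $\chi'$ reads only $b,x_{\le t'},y_{>t'}$, and $\chi''$ reads only $b,x_{\le t''},y_{>t''}$. They are therefore independent conditional on
$$U=\big(b,\ x_{\le\min(t',t'')},\ y_{>\max(t',t'')}\big).$$
Because $t$ lies strictly between $t'$ and $t''$, the value $U(a^\gamma)$ is determined by $z$ and does not depend on $\gamma$. It is also independent of $\varphi$.

Put $p'_q(\alpha)=\mathbb E[\chi'_{q,\alpha}\mid U]$, define $p''$ likewise, and let $W=\delta^{-1/3}$. Given $U$, call a question *overweight* if its weights sum to more than $W$. By (3) and Markov's inequality, the probability that $q_{t'}(\varphi)$ or $q_{t''}(\varphi)$ is overweight is at most $2K/W$.

Set the weights of overweight questions to zero. A union bound over $\gamma$ bounds the remaining probability by
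$$\mathbb E_U\,\mathbb E_\varphi\sum_\gamma p'_{q_{t'}(\varphi)}(\alpha_{t'}(\gamma))\ p''_{q_{t''}(\varphi)}(\alpha_{t''}(\gamma)). \tag{4}$$

Fix $U$ and a component $i$. Fix all flags except flag number $t'_i$ of component $i$, and call that flag $(\mathbf e,\mathbf v)$. Now $q_{t'}$ depends only on $\mathbf v$, and $q_{t''}$ depends only on $\mathbf e$. The map $\gamma\mapsto(\alpha_{t'}(\gamma),\alpha_{t''}(\gamma))$ is injective, and each pair in its image agrees on this flag. Sum over all pairs that agree on this flag and apply (1). This shows that (4) is at most $W^2\delta$.

The total is $2K/W+W^2\delta\le3K\delta^{1/3}$. ∎

## 5. Nesting the gadget in $\mathbb R^4$

Put
$$S=V^{DL},\qquad R=4S^3,\qquad \Pi=11L^2V^LR^2,\qquad w=(1,-1,1).$$
A *symbol* is a tuple
$$\xi=(g,f,o,o',\omega,\pi)\in\Gamma\times[F]\times(\{0\}\cup\{\pm1\}^3)\times\{0,\pm1\}\times\mathbb Z_R\times\mathbb Z_\Pi.$$
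There are $M=27|\Gamma|FR\Pi$ symbols. Here $(g,f)$ selects a gadget point, $(o,o',\omega)$ selects a small displacement, and $\pi$ is padding.

We write points of $\mathbb R^3\times\mathbb R$ as $(X;Y)$, using words in a new, sufficiently large base. For a site $\nu$, the *block* $X_\nu(\xi)$ consists of four digits:

1. the gadget point $\lambda_\nu(g,f)$;
2. an *offset*, defined below;
3. $(1,1,1)$ times an injective integer code of $(\nu,g,f,o,o',\omega)$;
4. the padding $\pi w$.

The offset is $2\omega w$ if $o=0$. It is also $2\omega w$ if the gadget point is a source or sink and $o=\pm(1,1,1)$. In all other cases it is $(2R+\omega)o$.

The block $Y(\xi)$ consists of three digits:

1. an offset, equal to $2\omega$ if $o'=0$ and to $(2R+\omega)o'$ otherwise;
2. an injective integer code of $(g,f,o,o',\omega)$;
3. the padding $\pi$.

A *profile* is a sequence $\sigma=(\sigma_1,\dots,\sigma_L)$ of sites. A *frame of level $T\in[L]$* is a sequence of symbols $(\xi_s)_{s\ne T}$ whose *shift*
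$$\zeta=\Big(-\sum_{s\ne T}\omega_s\Big)\bmod R$$
is less than $R/2$. There are $M^{L-1}/2$ frames of each level. With respect to $\sigma$, a frame has two *prefixes*
$$X^*=X_{\sigma_1}(\xi_1)\cdots X_{\sigma_{T-1}}(\xi_{T-1}),\qquad Y^*=Y(\xi_L)\cdots Y(\xi_{T+1}),$$
which together determine it.

For an integer $0\le p<R/2$, let $\mathrm{Term}(\sigma,p)$ consist of the points
$$\big(\,X^*,\ u,\ (2p+2\zeta+1)w\ ;\ \ Y^*,\ 2p+2\zeta+1\,\big), \tag{5}$$
over all levels $T$, all frames of level $T$, and all terminals $u$ of $\sigma_T$.

The next lemma says that, in the colourable case, all pairs of such points can be served by label sets comparable in size to a single level.

**Lemma 5.** *If $G$ is 3-colourable, there are sets $\mathrm{Lab}(\sigma,m)\subset\mathbb R^4$, for all profiles $\sigma$ and integers $0\le m\le R/2$, each of size at most $28FM^{L-1}$, with the following property.*

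*Let $p<p'$, $\psi\in\mathrm{Term}(\sigma,p)$ and $\psi'\in\mathrm{Term}(\tau,p')$. Then there are points $a(m)\in\mathrm{Lab}(\sigma,m)$ and $c(m)\in\mathrm{Lab}(\tau,m)$, for $p<m\le p'$, such that*

*(i) the sequence $\psi,a(p+1),a(p+2),\dots,a(p'),\psi'$ is monotone;*

*(ii) the sequence $\psi,a(m),c(m'),\psi'$ is monotone whenever $p<m<m'\le p'$.*

*Proof.* The sets contain two kinds of labels.

**Regular labels.** Let the permutations $\theta_\nu$ of Lemma 3 act on the $g$-entry of a symbol. For every sequence $(\xi_1,\dots,\xi_L)$ satisfying
$$g_1\cdots g_L=1,\qquad \sum_s\omega_s=m,\qquad\sum_s\pi_s=0, \tag{6}$$
include in $\mathrm{Lab}(\sigma,m)$ the point
$$\big(X_{\sigma_1}(\theta_{\sigma_1}\xi_1)\cdots X_{\sigma_L}(\theta_{\sigma_L}\xi_L)\ ;\ Y(\xi_L)\cdots Y(\xi_1)\big).$$
There are $M^L/(|\Gamma|R\Pi)=27FM^{L-1}$ such points.

Requiring a regular label to begin with the prefixes of a given level-$T$ frame fixes its symbols outside position $T$. Then (6) fixes $g_T$, fixes $\pi_T$, and gives $\omega_T=m+\zeta<R$. The value of $g_T$ does not depend on $m$. The entries $f,o,o'$ at position $T$ are free. In particular, the gadget point following $X^*$ can be any point of $O_{\sigma_T}(\theta_{\sigma_T}g_T)$.

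**Coarse labels.** The *stem* of a nonempty prefix is that prefix without its last digit, which is padding. The empty prefix has an empty stem. Add the following points to every label set, ranging over all points (5) for all $\sigma$ and $p$.

- The $X$-part of a point of level $T$, with the $Y$-part of a point of level $T'>T$.
- For $T>1$, an $X$-stem of level $T$ followed by a digit in $\{\pm\Pi\}^3$, with a $Y$-part of level $T$.
- For $T<L$, an $X$-part of level $T$, with a $Y$-stem of level $T$ followed by $\pm\Pi$.

At level $T$ there are at most $V^TM^{T-1}FR$ different $X$-parts and $M^{L-T}R$ different $Y$-parts. There are at most $(VM)^{T-1}/\Pi$ nonempty $X$-stems and $M^{L-T}/\Pi$ nonempty $Y$-stems. Since $M\ge\Pi$, the number of coarse labels is at most
$$11L^2V^LFR^2M^{L-1}/\Pi=FM^{L-1}.$$
This proves the size bound.

**Pairs served by coarse labels.** If $\psi,\psi'$ have different levels, a coarse label of the first kind lies in their bounding box.

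Suppose they have the same level but different $X$-stems. Then a code digit or a padding digit differs, so the stems differ in all three coordinates. Extend the stem of $\psi$ by the digit in $\{\pm\Pi\}^3$ that points towards $\psi'$, and keep the $Y$-part of $\psi$. The result lies in the bounding box. Different $Y$-stems are handled in the same way.

In these cases let every $a(m)$ and $c(m)$ be this one coarse label.

**The remaining pairs.** Now $\psi,\psi'$ have the same level $T$ and the same stems. By the code digits, their profiles agree before $T$, and their frames agree except possibly in padding. They therefore give the same $\zeta$ and the same $g_T$.

Let $a(m)$ be a regular label in the frame of $\psi$, and $c(m)$ a regular label in the frame of $\psi'$. It remains to choose their free entries. Let $u,u'$ be the gadget terminals in $\psi,\psi'$. There are three cases for the $X$-coordinates.

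1. *The $X$-prefixes are equal and $u=u'$.* Use the gadget point $u$ and $o=0$ for both labels. The offsets of the labels are $2(m+\zeta)w$. As $m$ increases, they move strictly from $(2p+2\zeta+1)w$ towards $(2p'+2\zeta+1)w$, staying strictly between the two.

2. *The $X$-prefixes are equal and $u,u'$ are distinct and comparable.* Use the two intermediate gadget points given by Lemma 3 for $g_T$. Set $o=\operatorname{sign}(u'-u)$ for both. The gadget points give (ii). They also give (i), because the offset $(2R+m+\zeta)o$ moves in direction $o$ as $m$ increases.

3. *Otherwise.* The order of the two $X$-parts is decided in all three coordinates before the offset, either by the last padding digit or by $u,u'$. The sign vector $\epsilon$ from $\psi$ to $\psi'$ is not $\pm(1,1,1)$. Use the gadget point $u$ with $o=\epsilon$ for $a(m)$, and $u'$ with $o=-\epsilon$ for $c(m)$. The offsets in (5) have entries of absolute value less than $2R$. So the $a(m)$ move away from $\psi$ in direction $\epsilon$, and each $c(m)$ precedes $\psi'$ in that direction. The other required comparisons are decided before the offset.

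For the $Y$-coordinate, if the $Y$-prefixes are equal, take $o'=0$ and argue as in case 1. Otherwise let $o'$ point from $\psi$ to $\psi'$ for $a(m)$, and the opposite way for $c(m)$, and argue as in case 3.

All comparisons are decided at or before the offset digits of position $T$. Hence the choices for $X$ and $Y$ do not interfere. ∎

## 6. The instance and its completeness

Consider the $S=V^{DL}$ arrays of size $D\times L$ whose entries come from the list defining $\mu$. Number them $j=0,\dots,S-1$. From now on $\sigma$ and $\tau$ denote arrays of sites, and the rows $\sigma^1,\dots,\sigma^D$ of an array are profiles.

Array number $j$ receives a *patch* of $S^2$ *nodes* in the plane,
$$(jS+\rho',\ jS+\rho),\qquad 0\le\rho,\rho'<S.$$
The node in row $\rho$ and column $\rho'$ has *number* $p=2jS^2+\rho S+\rho'<R/2$.

For each node, with number $p$ and array $\sigma$, create the terminals
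$$(\text{node},\ \eta\psi_1,\dots,\eta\psi_D),\qquad \psi_i\in\mathrm{Term}(\sigma^i,p).$$
Here $\eta=1/(4Dn^2)$, where $n$ is the total number of terminals. The dimension is $2+4D=8k-2$. The *label* of a point is its last $4D$ coordinates divided by $\eta$.

We have $n\le S^3(LFM^{L-1})^D$ and $\log M=O(L\log V)$. Hence
$$\log n=O(L^2\log V)=O(L^4\log L\log N).$$
Direct enumeration constructs the instance within the time stated in Theorem 2. Put
$$Z=(F_0M^{L-1}/2)^D,\qquad\Lambda=11\cdot952^D S^3Z.$$

**Lemma 6.** *If $G$ is 3-colourable, then $\mathrm{OPT}\le\Lambda$.*

*Proof.* Let patch $j$ have array $\sigma$. Say that a plane segment *carries* $(j,m)$ if we include a copy of it at every label in $\prod_i\mathrm{Lab}(\sigma^i,m)$. This costs at most $(28FM^{L-1})^D=952^DZ$ per unit length. Put
$$m_j^-=2jS^2,\qquad m_j^+=2jS^2+S^2,\qquad m_{j,\rho}=2jS^2+(\rho+1)S.$$
Build the network as follows.

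- Every unit grid edge of patch $j$ carries $(j,m_j^-)$ and $(j,m_j^+)$.
- The horizontal edge in row $\rho$ between nodes $p-1$ and $p$ also carries $(j,p)$ and $(j,m_{j,\rho})$.
- Every vertical edge between rows $\rho$ and $\rho+1$ also carries $(j,m_{j,\rho})$.
- Fix a monotone staircase through the lower left and upper right corners of all patches. Its length is less than $2S^2$. It carries $(j,m_j^+)$ for every $j$.

The total length is at most $10\cdot952^DS^3Z$.

Take two terminals at nodes $p<p'$, and apply Lemma 5 in each of the $D$ factors. Write $a(m)$ and $c(m)$ for the resulting product labels.

If the nodes are in the same row of one patch, walk along that row using the labels $a(p+1),\dots,a(p')$.

If they are in rows $\rho_1<\rho_2$ of patch $j$, walk along row $\rho_1$ to the target column with label $a(m_{j,\rho_1})$. Then walk upwards with labels $a(m_{j,\rho_1}),\dots,a(m_{j,\rho_2-1})$. In both of these cases the labels are monotone by Lemma 5(i).

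If the nodes are in patches $j<j'$, walk to the upper right corner of patch $j$, and then along the staircase to the lower left corner of patch $j'$, with label $a(m_j^+)$. Continue to the target with label $c(m_{j'}^-)$. Since $p<m_j^+<m_{j'}^-\le p'$, Lemma 5(ii) applies.

Finally, for each pair of terminals add the segments needed to change labels along its route. Do this also for pairs at the same node. By monotonicity this costs at most $4D\eta$ per pair, and at most 1 in total. ∎

## 7. Soundness

Assume that $G$ is far, and let $\mathcal N$ be any feasible network.

### From networks to label sets

For each node, consider the part of $\mathcal N$ whose projection to the plane has $L_1$-distance in $(0,\frac12)$ from that node. These parts are disjoint for different nodes.

For almost every radius in $(0,\frac12)$, only finitely many network points lie at that projected distance. The integral of their number over the radius is at most the length of the part. Choose a radius at which their number is at most twice that length, and call their labels the *label set* of the node.

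A monotone path between terminals at different nodes meets the chosen radius of the first node before that of the second. So if the terminals have labels $\psi,\psi'$, there are $a,c$ in the two respective label sets such that
$$\psi,\ a,\ c,\ \psi'\quad\text{is monotone.} \tag{7}$$

For each array $\sigma$, choose a node with the smallest label set among all patches with that array. Let $p_\sigma$ be its number and $A_\sigma$ its label set. Write $\mu(\sigma)$ for the product measure on arrays, and put
$$C=\frac1Z\sum_\sigma\mu(\sigma)|A_\sigma|.$$
Then
$$\operatorname{length}(\mathcal N)\ge\tfrac12S^3ZC. \tag{8}$$
It remains to prove $C=\Omega(L^k)$.

### A random test

Choose a pair of terminals as follows.

1. Choose $T,t\in[L]^D$ uniformly.
2. Choose $\sigma\sim\mu$ conditioned on $\nu_i:=\sigma^i_{T_i}$ being a left site for every $i$. Obtain $\tau$ from $\sigma$ by replacing each of these entries $\nu_i$ by $\nu_i[t_i]$.
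3. For each $i$, choose a uniform frame of level $T_i$ and a uniform $t_i$-cell $z_i$.
4. Using this frame in (5), let $\psi_i\in\mathrm{Term}(\sigma^i,p_\sigma)$ have gadget terminal $u(z_i)$, and let $\psi_i'\in\mathrm{Term}(\tau^i,p_\tau)$ have gadget terminal $v(z_i)$.

Given $T$, each of $\sigma$ and $\tau$ is distributed as $\mu$ conditioned on an event of probability $2^{-D}$. For every outcome of the test, fix witnesses $a\in A_\sigma$ and $c\in A_\tau$ satisfying (7).

The frames have the same prefixes with respect to $\sigma$ and $\tau$. The *region* of the test is the set of labels that, in each factor $i$, begin with these two prefixes and have their next $X$-digit in $\mathrm{Box}(z_i)$. Denote this next digit by $\lambda_i(\cdot)$. Both witnesses lie in the region. For fixed $T,t$ and either array, the $Z$ choices in step 3 give disjoint regions, by (G1).

Call $a$ *valid in factor $i$* if its $T_i$-th $X$-block in that factor equals $X_{\nu_i}(\xi)$ for some symbol $\xi$. Define validity of $c$ in the same way, with $\nu_i[t_i]$ in place of $\nu_i$. The purpose of the nesting is the following observation.

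**(U)** If a label in the region is invalid in factor $i$, then the label and its array determine $T_i$. Namely, $T_i$ is the first position in that factor whose $X$-block is not a block of the corresponding site.

**Lemma 7.** *If $a$ and $c$ are both valid in factor $i$, then $\lambda_i(a)$ is an answer string of $\nu_i$ lying in $z_i$, and*
$$\lambda_i(c)=\mathrm{cap}\big(z_i,1,\{x_{t_i}(\lambda_i(a))\}\big).$$

*Proof.* Drop the index $i$. Since $u(z)<v(z)$, the sequence (7) is nondecreasing in the three $X$-coordinates. Hence $u(z)\le\lambda(a)\le\lambda(c)\le v(z)$.

Suppose $\lambda(a)=u(z)$. Then the offset of $a$ is coordinatewise at least that of $\psi$. The latter is an odd multiple of $w$ with entries of absolute value less than $2R$. A valid offset following a source is either an even multiple of $w$ or has an entry at most $-2R$. Neither kind dominates the offset of $\psi$, a contradiction. Symmetrically, $\lambda(c)\ne v(z)$.

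By (G1) and (G3), $\lambda(a)$ is therefore a string of nonzero type in $z$, from an option of $\nu$. Likewise $\lambda(c)$ is a cap of $z$ from an option of $\nu[t]$. By (G2) they have the same type, and the interval of the cap contains $x_t(\lambda(a))$. For types 2 and 3, this is exactly the value omitted by the caps of $\nu[t]$. So the type is 1. ∎

### Bounding the outcomes

Let $K=L^k$. Call a test *heavy* if its region contains more than $K$ points of $A_\tau$. By disjointness of the regions and Markov's inequality,
$$\Pr[\text{heavy}]\le2^DCL^{-k}. \tag{9}$$

Each test partitions the $D$ factors into three sets:

- $I_c$, where $c$ is invalid;
- $I_a$, where $c$ is valid and $a$ is invalid;
- $I$, where both are valid.

Fix one of the $3^D$ partitions. We bound the probability that a test has this partition and is not heavy. Since $D=2k-1$, one of the following two cases applies.

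**Case 1: $|I_c|\ge k$.** Fix $\tau$ and $c\in A_\tau$. By (U), at most $L^{D-k}$ values of $T$ are possible. Each of them, together with $\tau$, determines $t$. Then $c$ lies in at most one of the $Z$ regions. Summing over $\tau$ and $c$ bounds the probability by
$$\sum_\tau2^D\mu(\tau)|A_\tau|\frac{L^{D-k}}{L^DZ}=2^DCL^{-k}. \tag{10}$$

**Case 2: $|I_a|+|I|\ge k$.** The *context* of a test consists of

- $T$ and all the frames;
- all entries of $\sigma$ except $\nu_I=(\nu_i)_{i\in I}$;
- the values $t_i$ and $z_i$ for $i\notin I$.

Given the context and $t_I$, the tuples $\nu_I$ and $z_I$ are uniform and independent.

Each context defines a $K$-marking on $I$, as follows. A tuple $\nu'$ of right sites and a matching tuple $z_I$ of cells determine, together with the context, an array $\tau$ and a region. If this region contains more than $K$ points of $A_\tau$, let $\mathcal M(\nu',z_I)$ be empty. Otherwise, let it contain each $x\in\mathbb Z_P^I$ for which some $c'\in A_\tau$ in the region has $\lambda_i(c')=\mathrm{cap}(z_i,1,\{x_i\})$ for all $i\in I$.

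Suppose the test has the fixed partition and is not heavy. By Lemma 7, $\lambda_I(a)$ is a tuple of answer strings in $z_I$, and $t_I$ is good for $(\nu_I,\lambda_I(a))$. By Lemma 4(b), applied in each context, the probability that this happens with $t_I$ enclosed is at most
$$3L^{k+2D}\delta^{1/3}. \tag{11}$$

It remains to count the tests in which $t_I$ is good but not enclosed. Fix $\sigma$ and the witness $a\in A_\sigma$.

- By (U), there are at most $L^{D-|I_a|}$ choices of $T$.
- There are $L^{D-|I|}$ choices of $(t_i)_{i\notin I}$.
- These choices and $a$ determine all frames and the cells outside $I$. They therefore determine the context, the marking, $\nu_I$ and $\lambda_I(a)$.
- By Lemma 4(a), there are then at most $\varrho$ choices of $t_I$. Each of them, together with $a$, determines the remaining cells.

Each test has probability at most $2^D\mu(\sigma)/(L^{2D}Z)$. Summing over $\sigma$ and $a$ bounds the probability of these tests by
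$$2^D\varrho\,C\,L^{-|I_a|-|I|}\le2^D\varrho\,CL^{-k}. \tag{12}$$

### Conclusion

Every test is covered by (9), or by one of (10)–(12) for some partition. Hence
$$1\le2^D(1+3^D\varrho)\,CL^{-k}+3^{D+1}L^{k+2D}\delta^{1/3}.$$
By (2) the last term is at most $\frac12$, so $C=\Omega(L^k)$. By (8), every feasible network has length $\Omega(L^kS^3Z)=\Omega(L^k\Lambda)$. Together with Lemma 6, this proves Theorem 2. ∎
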